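\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\ep{\varepsilon}
\def\dist{{\rm dist}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title[Entropic limit theorem for stable laws]{THE EXACT RANGE OF THE ENTROPIC
LIMIT THEOREM\\ FOR MULTIVARIATE STABLE LAWS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stable laws on $\R^d$ for which weak convergence of normalized
sums, together with finiteness of one relative entropy, implies convergence in
relative entropy. The answer is an integral test on the spectral measure, and it
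can fail already in the plane. The proof compares stable densities with
halfspace depth.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $X_1,X_2,\dots$ be independent copies of a random vector $X$ in $\R^d$. Put
$$
S_n=X_1+\dots+X_n,\qquad Z_n=\frac{S_n}{b_n}-a_n\qquad (a_n\in\R^d,\ b_n>0),
$$
and suppose that $Z_n\Rightarrow Z$, where $Z$ is not carried by a hyperplane.
Then $Z$ is stable and has a smooth density $\psi$. We are interested in the
relative entropy
$$
D(Z_n||Z)=\int p_n\log\frac{p_n}{\psi}\,dx,
$$
where $p_n$ is the density of $Z_n$. Its value is $+\infty$ unless the law of
$Z_n$ is absolutely continuous with respect to that of $Z$.

The use of entropy in limit theorems goes back to Linnik [Li], cf. [J].
For normal $Z$, Barron [B] proved the implication
\begin{equation}\label{ELT}
D(Z_n||Z)<+\infty\ \ \text{for some } n\quad\Longrightarrow\quad D(Z_n||Z)\to0.
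\end{equation}
Bobkov, Chistyakov and G\"otze [B-C-G1] proved it for the stable laws on the line
with two heavy tails. They left aside the extremal laws, whose densities decay
very fast on one side. In higher dimensions a stable law may have both heavy and
light directions, and the two kinds meet along the boundary of a cone. We show that
the way they meet decides whether \eqref{ELT} is true.

Let $Z$ have index $0<\alpha<2$. After a choice of location and scale (cf. [S]),
\begin{equation}\label{LK}
\log\E\,e^{i\ip tZ}=\int\big(e^{i\ip ty}-1-i\ip ty\,\chi(y)\big)\,\nu(dy),\qquad
\nu(B)=\int\sigma(dv)\int_0^\infty 1_B(rv)\,\frac{dr}{r^{1+\alpha}}.
\end{equation}
Here the spectral measure $\sigma$ is a probability measure on the unit sphere,
and $\chi(y)$ equals $0$, $1_{\{|y|\le1\}}$ or $1$ according as $\alpha<1$,
$\alpha=1$ or $\alpha>1$. The weight of the right tail of $\ip\theta Z$ is
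$$
w(\theta)=\int\ip\theta v_+^\alpha\,\sigma(dv).
$$
Let $\Gamma$ be the closed convex cone generated by the support of $\sigma$.
Its polar cone $\Gamma^\circ=\{\theta:w(\theta)=0\}$ consists of the light
directions. For $L\ge1$, put
$$
\delta(L)=\max\big\{\dist(\theta,\Gamma^\circ):\ |\theta|=1,\ w(\theta)\le e^{-L}\big\}
\qquad(\max\emptyset=0).
$$
This measures how far an almost light direction can be from the light ones.
By compactness, $\delta(L)$ decreases to $0$ as $L\to\infty$. Finally, define
$$
\eta(L)=\frac{\delta(L)}{g(L)},\qquad
g(L)=\begin{cases}1,&\alpha<1,\\ 1+\log L,&\alpha=1,\\ L^{1-1/\alpha},&\alpha>1.\end{cases}
$$

If $\alpha<1$ and $\Gamma\ne\R^d$, the law of $Z$ is supported on $\Gamma$, and an
arbitrarily small shift of $Z_n$ may make the relative entropy infinite. In this
case only, we always use the natural centering $a_n=0$.

\begin{theorem}\label{main}
Let $Z$ be a non-degenerate stable random vector as in \eqref{LK}.

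\smallskip
$a)$ The implication \eqref{ELT} holds for all normalized sums $Z_n\Rightarrow Z$,
if and only if
$$
\int_1^\infty\eta(L)^p\,dL<+\infty\quad\text{for some } 0<p<\alpha.
$$

$b)$ It holds for all normalized sums $Z_n\Rightarrow Z$ with $b_n\sim c\,n^{1/\alpha}$,
if and only if
$$
\int_1^\infty\eta(L)^\alpha\,dL<+\infty.
$$

When the condition in $a)$ or $b)$ fails, there is a corresponding counterexample
in which $X$ has a bounded density, $D(Z_n||Z)$ is finite for every $n$, and
$\limsup_n D(Z_n||Z)=+\infty$.
\end{theorem}

If $\sigma$ is not carried by a closed hemisphere, then $\delta(L)=0$ for large $L$.
So \eqref{ELT} holds with no regularity assumption on $\sigma$. The same is true for
every stable law on the line, extremal or not. If $\sigma$ has finite support,
$\delta(L)$ decays exponentially, and \eqref{ELT} holds again.

On the other hand, let $d=2$, and let $\sigma$ have density proportional to
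$\exp(-\varphi^{-\gamma})$ on the arc $\{(\cos\varphi,\sin\varphi):0<\varphi<\pi/2\}$,
where $\gamma>0$. Then $\delta(L)$ is of order $L^{-1/\gamma}$. Hence \eqref{ELT} holds,
in either sense, exactly when
$$
\gamma<\gamma_\alpha=\frac{\alpha}{\min(1,\,2-\alpha)}.
$$
The density $\exp(-\varphi^{-\gamma_\alpha}\log^{-k}(2/\varphi))$ with large $k$ passes
the test in $b)$ and fails the one in $a)$. In all counterexamples, every
one-dimensional projection of $Z_n$ does converge in relative entropy, by the case
$d=1$ of the theorem.

To prove Theorem \ref{main}, we need the order of $\log\psi$ at every point and for
every $\sigma$. It can be read off from the one-dimensional projections. Let
$$
q(x)=\min_{|\theta|=1}\P\{\ip\theta Z\ge\ip\theta x\}
$$
be the halfspace depth of Tukey [Tu], that is, the least probability of a closed
halfspace containing $x$.

\begin{theorem}\label{depth}
For every non-degenerate stable law of index $0<\alpha<2$ on $\R^d$ and all $x$,
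$$
c\,q(x)^{d(1+1/\alpha)}\ \le\ \frac{\psi(x)}{\max\psi}\ \le\
C\,q(x)\,\Big(\log\frac{e}{q(x)}\Big)^{d(2+1/\alpha)},
$$
where $c,C>0$ depend on $d$ and $\alpha$ only, and the right-hand side is $0$ when
$q(x)=0$. Neither power of $q(x)$ can be improved.
\end{theorem}

Let us mention the closest earlier work. For non-extremal laws on the line,
convergence in Fisher information was proved in [B-C-G2]. Entropic rates were found
by Toscani [To] for symmetric laws on the line. Chen, Chen, Wang and Xu [C-C-W-X]
obtained rates in $\R^d$ for $1<\alpha<2$, when $\sigma$ has a density bounded away
from $0$ and $\infty$. Power bounds on multivariate stable densities, under
assumptions on $\sigma$, are due to Pruitt and Taylor [P-T], Hiraba [H] and Watanabe [W].
Nagaev [N] studied the light directions, and positivity of $\psi$ is treated in
[A-R-R-S]. We use the relation between depth and random polytopes, which goes back to
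B\'ar\'any and Larman [B-L], in the form given by Hayakawa, Lyons and Oberhauser
[H-L-O]. The binomial decomposition in Section 5 is taken from [B-C-G1].

Sections 2--4 concern the limit law, and Theorem \ref{depth} is proved in Section 3.
Sections 5 and 6 concern the sums. The proof of Theorem \ref{main} is completed in
Section 7.

\section{{\bf Remarks on One-Dimensional Projections}}

Non-degeneracy of $Z$ means that, for some $c_0>0$,
\begin{equation}\label{nondeg}
w(\theta)+w(-\theta)\ge c_0\qquad(|\theta|=1).
\end{equation}
In Sections 2--4, the letters $c$, $C$, $K$ denote positive constants depending on
$d$, $\alpha$, $c_0$ only. The first two may change from line to line. From \eqref{LK}
one has the standard bounds
\begin{equation}\label{basic}
|\E\,e^{i\ip tZ}|\le e^{-c|t|^\alpha},\qquad \P\{|Z|>r\}\le Cr^{-\alpha}.
\end{equation}
In particular, $c\le\max\psi\le C$.

Let $(A_t)$ be the L\'evy process on the line for which $A_1$ is given by \eqref{LK},
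with $\sigma$ the unit mass at $1$. Then $A_t$ is distributed as $t^{1/\alpha}A_1$ if
$\alpha\ne1$, and as $tA_1+t\log t$ if $\alpha=1$. For $\lambda>0$,
\begin{equation}\label{laplace}
\log\E\,e^{-\lambda A_t}=t\kappa_\alpha\lambda^\alpha\quad(\alpha\ne1),\qquad
\log\E\,e^{-\lambda A_t}=t(\lambda\log\lambda+\kappa_1\lambda)\quad(\alpha=1),
\end{equation}
where $\kappa_\alpha>0$ for $\alpha>1$ and $\kappa_\alpha<0$ for $\alpha\le1$. We also use
the classical asymptotics of the light tail ([Z], Section 2.5): as $y\to+\infty$,
\begin{equation}\label{light}
\begin{aligned}
-\log\P\{A_1\le-y\}&\sim c\,y^{\alpha/(\alpha-1)}&&(\alpha>1),\\
-\log\P\{A_1\le-y\}&\sim c\,e^{y}&&(\alpha=1),\\
-\log\P\{A_1\le1/y\}&\sim c\,y^{\alpha/(1-\alpha)}&&(\alpha<1).
\end{aligned}
\end{equation}

\begin{lemma}\label{oned}
Let $|\theta|=1$, $\xi=\ip\theta Z$, $L\ge1$, and $c_1=c_0/2$.

\smallskip
$a)$ For all real $y$, \ $\P\{\xi\ge y\}\ge c\,w(\theta)\,(1+|y|)^{-\alpha}$.

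$b)$ If $\alpha\ge1$, then $\P\{\xi\ge c_1g(L)\}\ge e^{-CL}$.
If $\alpha<1$, then $\P\{\xi\ge-L^{1-1/\alpha}\}\ge e^{-CL}$.

$c)$ If $w(\theta)\le e^{-L}$, then $\P\{\xi\ge Kg(L)\}\le Ce^{-L}$.

$d)$ If $\alpha<1$ and $w(\theta)=0$, then
$\P\{\xi\ge-y\}\le\exp(-c\,y^{-\alpha/(1-\alpha)})$ for all $y>0$.
\end{lemma}

\begin{proof}
Write $w=w(\theta)$ and $w'=w(-\theta)$. Both are at most $1$. By \eqref{LK}, $\xi$ is
distributed as $A_w-A'_{w'}+m$, where $A'$ is an independent copy of $A$. Here $m=0$
for $\alpha\ne1$, while for $\alpha=1$ we have
$m=-\int\ip\theta v\log|\ip\theta v|\,\sigma(dv)$, so that $|m|\le1$.

$a)$ Choose a constant $R\ge1$ with $\P\{|Z|>R\}\le\frac14$ and $R^{-\alpha}/\alpha\le\frac14$.
Decompose $\xi=\xi_0+\xi_1$ into independent parts, where $\xi_1$ is the sum of the
jumps larger than $|y|+R$. The number of these jumps is Poisson with mean
$w(|y|+R)^{-\alpha}/\alpha\le\frac14$. Hence $\P\{\xi_0\ge-R\}\ge\frac12$, and
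$\P\{\xi\ge y\}\ge\frac12\,\P\{\xi_1\ne0\}$. This gives $a)$.

$b)$ If $\alpha<1$, the process $A$ is increasing. So the probability is at least
$\P\{A_1\le L^{1-1/\alpha}\}$, and \eqref{light} applies. Let $\alpha\ge1$. If $w\ge c_1$,
use $a)$. Otherwise $c_1\le w'\le1$. There is a constant $R>0$ such that
$\P\{A_w+m\ge-R\}\ge\frac12$. By scaling,
$$
\P\{\xi\ge c_1g(L)\}\ge\tfrac12\,\P\big\{-A_1\ge c_1^{-1/\alpha}(c_1g(L)+R)\big\},
$$
and this is at least $e^{-CL}$ by \eqref{light}.

$c)$ We have $\P\{A_w\ge1\}\le\P\{A_1\ge w^{-1/\alpha}\}\le Cw$, which settles the case
$\alpha<1$. For $\alpha\ge1$, Markov's inequality and \eqref{laplace} with
$\lambda=L^{1/\alpha}$ give $\P\{-A'_{w'}\ge Cg(L)\}\le e^{-L}$. It remains to add the two
bounds and recall that $g\ge1$.

$d)$ Here $w'\ge c_0$, so the probability is at most
$\exp(\lambda y-c_0|\kappa_\alpha|\lambda^\alpha)$. Optimize over $\lambda>0$.
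\end{proof}

\section{{\bf Stable Densities and Halfspace Depth}}

A halfspace which contains a convex combination of some points contains at least
one of them. Therefore $q$ is quasi-concave:
\begin{equation}\label{qc}
q\Big(\sum_i\lambda_ix_i\Big)\ge\min_iq(x_i)\qquad\Big(\lambda_i\ge0,\ \sum_i\lambda_i=1\Big).
\end{equation}
It is also continuous, since $Z$ has a density.

The lower bound in Theorem \ref{depth} comes from the fact that convex combinations
of independent copies of $Z$ are again stable. For $t>0$, define affine maps
$$
T_tx=t^{1/\alpha-1}x\quad(\alpha\ne1),\qquad
T_tx=x+\bar v\log t\quad(\alpha=1),
$$
where $\bar v=\int v\,\sigma(dv)$. Note that $T_sT_t=T_{st}$. For a probability vector
$\lambda=(\lambda_i)$, let $\tau(\lambda)$ be the exponential of its R\'enyi entropy of
order $\alpha$:
$$
\tau(\lambda)=\Big(\sum_i\lambda_i^\alpha\Big)^{1/(1-\alpha)}\quad(\alpha\ne1),\qquad
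\tau(\lambda)=\exp\Big(-\sum_i\lambda_i\log\lambda_i\Big)\quad(\alpha=1).
$$
This function is continuous, and $1\le\tau(\lambda)\le k$ when $\lambda$ has at most $k$
non-zero entries. In this section $Y_0,Y_1,\dots$ are independent copies of $Z$.

\begin{lemma}\label{comb}
For every probability vector $\lambda$, the sum $\sum_i\lambda_iY_i$ is distributed as
$T_{\tau(\lambda)}Z$. Moreover, for all $x$ and all integers $k\ge1$,
\begin{equation}\label{time}
q(T_kx)\ge\frac{q(x)}k,\qquad q(T_{1/k}\,x)\ge q(x)^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(t)$ be the exponent in \eqref{LK}. For $s>0$, a change of variable gives
$\Psi(st)=s^\alpha\Psi(t)$ if $\alpha\ne1$, and $\Psi(st)=s\Psi(t)-i\ip t{\bar v}\,s\log s$
if $\alpha=1$. This proves the first claim. In particular, the mean of $k$ copies of
$Z$ is distributed as $T_kZ$. So for every halfspace $H$,
$$
\P\{Z\in H\}^k\le\P\{T_kZ\in H\}\le k\,\P\{Z\in H\}.
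$$
Minimizing over $H\ni x$, we get $q(x)^k\le q(T_{1/k}\,x)\le k\,q(x)$ for all $x$,
which is \eqref{time}.
\end{proof}

Let $\Delta$ be the simplex of probability vectors $(\lambda_0,\dots,\lambda_d)$, with
coordinates $\lambda_1,\dots,\lambda_d$. Consider the random map $\Phi:\Delta\to\R^d$,
$$
\Phi(\lambda)=T_{1/\tau(\lambda)}\Big(\sum_{i=0}^d\lambda_iY_i\Big).
$$
Its image is a curved simplex. By Lemma \ref{comb}, $\Phi(\lambda)$ has density $\psi$
for each fixed $\lambda$.

\begin{lemma}\label{cover}
Let $0<\ep<1$. If $q(x)\ge\ep$, then with $R=C\ep^{-1/\alpha}$,
$$
\P\Big\{x\in\Phi(\Delta),\ \max_{0\le i\le d}|Y_i|\le R\Big\}\ge c\,\ep^d.
$$
\end{lemma}

\begin{proof}
We use the following result of [H-L-O], which is valid for any distribution on $\R^d$.
A point of depth $s>0$ lies in the convex hull of $n\ge3d/s$ independent observations
with probability greater than $1-2^{-d}$.

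By \eqref{time}, both $x$ and $T_{d+1}x$ have depth at least $\ep/(d+1)$. Put
$N=3\lceil3d(d+1)/\ep\rceil$, and let $P$ be the convex hull of $Y_0,\dots,Y_N$.
Splitting $Y_1,\dots,Y_N$ into three equal groups, we see that each of the two points
lies outside $P$ with probability at most $\frac18$. By \eqref{basic}, we can choose
$R=C\ep^{-1/\alpha}\ge1$ so that $\max_{i\le N}|Y_i|\le R$ with probability at least
$\frac78$. Hence, with probability at least $\frac12$, this bound holds and $P$
contains the segment $\{T_tx:1\le t\le d+1\}$. We argue on this event.

Almost surely the points $Y_i$ are in general position. Join $Y_0$ to every facet
of $P$ which does not contain it. This gives a triangulation of $P$ in which $Y_0$ is
a vertex of every $d$-dimensional simplex. For $y\in P$, let $\lambda(y)\in\R^{N+1}$
be the vector of barycentric coordinates of $y$ in this triangulation. It depends
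continuously on $y$ and has at most $d+1$ non-zero entries. Thus
$$
t\ \longmapsto\ \tau\big(\lambda(T_tx)\big)
$$
is a continuous map of $[1,d+1]$ into itself, and so it has a fixed point $t$.
For $\lambda=\lambda(T_tx)$ we then have $x=T_{1/\tau(\lambda)}(\sum_i\lambda_iY_i)$.
In other words, $x$ lies in the curved simplex built on $Y_0$ and some $d$ of the
points $Y_1,\dots,Y_N$. There are at most $N^d$ choices of these points. By symmetry,
the probability in the lemma is at least $\frac12N^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Both $q$ and $\psi/\max\psi$ are invariant under invertible affine maps. The
functional $\|t\|=(w(t)+w(-t))^{1/\alpha}$ is a norm for $\alpha\ge1$. For $\alpha<1$,
its $\alpha$-th power is subadditive, so by Carath\'eodory's theorem it is within the
factor $(d+1)^{1/\alpha-1}$ of a norm. By John's theorem, we may therefore assume that
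\eqref{LK} and \eqref{nondeg} hold with $c_0$ depending on $d$ and $\alpha$ only.

\smallskip
{\it Lower bound.} Let $\ep$ and $R$ be as in Lemma \ref{cover}, and let $G$ be the
event $\{\max_{i\le d}|Y_i|\le R\}$. The map $\Lambda(\lambda)=\sum_i\lambda_iY_i$ is affine.
On $G$, both $\Lambda$ and its differential are bounded by $CR$. We have
$$
\Phi(\lambda)=\Big(\sum_i\lambda_i^\alpha\Big)^{-1/\alpha}\Lambda(\lambda)\quad(\alpha\ne1),\qquad
\Phi(\lambda)=\Lambda(\lambda)+\bar v\sum_i\lambda_i\log\lambda_i\quad(\alpha=1).
$$
Let $f$ be the probability density on $\Delta$ proportional to
$\sum_i\lambda_i^{\alpha/2-1}$. Note that $f\ge c$. On $G$, the differential of $\Phi$ at
an interior point is the sum of a matrix of norm at most $CR$ and a matrix of rank at
most one and of norm at most $CRf(\lambda)$. The determinant is affine along a rank-one
perturbation, so
$$
|\det\Phi'(\lambda)|\le CR^df(\lambda).
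$$
The map $\Phi$ is smooth on every open face of $\Delta$, so $\Phi(\partial\Delta)$ is a
null set. By the area formula, for every Borel set $B$,
\begin{align*}
\int_B\psi\,dx=\E\int_\Delta1_B(\Phi(\lambda))\,f(\lambda)\,d\lambda
&\ge cR^{-d}\,\E\Big[1_G\int_\Delta1_B(\Phi(\lambda))\,|\det\Phi'(\lambda)|\,d\lambda\Big]\\
&\ge cR^{-d}\int_B\P\big(\{x\in\Phi(\Delta)\}\cap G\big)\,dx.
\end{align*}
By Lemma \ref{cover}, $\psi\ge c\,\ep^{d+d/\alpha}$ almost everywhere on the open set
$\{q>\ep\}$. By continuity this holds everywhere on that set. Letting $\ep$ increase
to $q(x)$ gives the lower bound.

\smallskip
{\it Upper bound.} Let $H$ be a halfspace with $x\in\partial H$ and $\P\{Z\in H\}=q(x)$.
If $q(x)=0$, then $\psi$ vanishes on $H$. Otherwise put $m=\lceil\log(e/q(x))\rceil$.
By \eqref{basic} and Fourier inversion, the directional derivatives of $\psi$ of order
$m$ are bounded by
$$
\int|t|^m\,e^{-c|t|^\alpha}\,dt\le(Cm^{1/\alpha})^m.
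$$
Let $I\subset H$ be a cube with a vertex at $x$ and with side $s=c\,m^{-1/\alpha}$.
If $c$ is small enough, the Taylor polynomial $\Pi$ of $\psi$ at $x$ of degree $m-1$
satisfies $|\psi-\Pi|\le e^{-m}$ on $I$.

On an interval, the maximum modulus of a polynomial of degree less than $m$ is at most
$\sum_{k<m}(2k+1)=m^2$ times its mean modulus. This follows from its expansion in
Legendre polynomials. Applying this in each variable, we get
$$
\psi(x)=\Pi(x)\le\frac{m^{2d}}{s^d}\int_I|\Pi|\,dy
\le m^{2d}\Big(\frac{q(x)}{s^d}+e^{-m}\Big)\le C\,m^{2d+d/\alpha}\,q(x).
$$

\smallskip
{\it Sharpness.} Let $Z$ have independent symmetric coordinates, and let
$x=(r,\dots,r)$ with $r\to\infty$. Then $\psi(x)$ is of order $r^{-d(1+\alpha)}$, while
$q(x)$ is of order $r^{-\alpha}$ by Lemma \ref{oned}\,$a)$ and \eqref{basic}. Now make the
first coordinate extremal, and let $x=(y,0,\dots,0)$ with $y$ moving into its light
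tail. There the one-dimensional density exceeds the tail probability ([Z], Section 2.5).
So $\psi(x)\ge c\,q(x)$, while $q(x)$ is positive and tends to $0$.
\end{proof}

From now on we work with the function
$$
V(x)=\log\frac e{q(x)}\in[1,+\infty].
$$
By Theorem \ref{depth},
\begin{equation}\label{V}
c\,V(x)\le\log\frac{e\max\psi}{\psi(x)}\le C\,V(x)\qquad(x\in\R^d).
\end{equation}

Let $Y$ be a random vector with $\E\log(1+|Y|)<+\infty$. Put $h(Y)=-\int p\log p\,dx$
if $Y$ has a density $p$, and $h(Y)=-\infty$ otherwise. Comparing $p$ with the density
proportional to $(1+|x|)^{-d-1}$ shows that $h(Y)$ is well defined and
\begin{equation}\label{hup}
h(Y)\le C+(d+1)\,\E\log(1+|Y|).
\end{equation}
Consequently,
\begin{equation}\label{Dformula}
D(Y||Z)=-h(Y)+\E\log\frac1{\psi(Y)},
\end{equation}
where neither term on the right equals $-\infty$. Together with \eqref{V}, this gives:

\begin{corollary}\label{finite}
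If $\E\log(1+|Y|)<+\infty$, then $D(Y||Z)$ is finite if and only if $h(Y)>-\infty$ and
$\E\,V(Y)<+\infty$.
\end{corollary}

\section{{\bf Depth Near the Boundary of the Cone}}

The cone $\Gamma$ has non-empty interior. Put
$$
\rho(x)=\dist(x,\Gamma),\qquad r(x)=\dist(x,\R^d\setminus\Gamma),
$$
with $r=+\infty$ when $\Gamma=\R^d$. By the duality of closed convex cones,
\begin{equation}\label{dual}
\dist(\theta,\Gamma^\circ)=\max_{u\in\Gamma,\,|u|\le1}\ip\theta u,\qquad
\rho(x)=\max_{\theta\in\Gamma^\circ,\,|\theta|\le1}\ip\theta x.
\end{equation}
Also, for $x\in\Gamma\ne\R^d$, there is a unit vector $\theta\in\Gamma^\circ$ with
$\ip\theta x=-r(x)$. Define
$$
\begin{array}{lll}
Q(x)=1+\rho(x)^{\alpha/(\alpha-1)},\quad& U(x)=|x|&\quad(\alpha>1),\\[1mm]
Q(x)=\exp(2\rho(x)/c_1),& U(x)=|x|&\quad(\alpha=1),\\[1mm]
Q(x)=1+r(x)^{-\alpha/(1-\alpha)},& U(x)=(1+|x|)/\min(1,r(x))&\quad(\alpha<1).
\end{array}
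$$
In the next lemma, $Q$ accounts for the light directions and $U$ for the almost
light ones.

\begin{lemma}\label{Vup}
If $L\ge CQ(x)$ and $U(x)\,\eta(L)\le c$, then $V(x)\le C\big(L+\log(1+|x|)\big)$.
\end{lemma}

\begin{proof}
We must bound $\P\{\ip\theta Z\ge\ip\theta x\}$ from below for each unit vector $\theta$.
If $w(\theta)>e^{-L}$, Lemma \ref{oned}\,$a)$ gives the required bound. Otherwise
$\ip\theta u\le\delta(L)|u|$ for all $u\in\Gamma$, by \eqref{dual}.

For $\alpha\ge1$, take for $u$ the point of $\Gamma$ nearest to $x$. Then $|u|\le|x|$, so
$$
\ip\theta x\le\delta(L)|x|+\rho(x)\le c_1g(L).
$$
For $\alpha<1$, take $u=x+s\theta$ with $s=\min(1,r(x))$. Then
$$
\ip\theta x\le-s+\delta(L)(1+|x|)\le-s/2\le-L^{1-1/\alpha}.
$$
In both cases Lemma \ref{oned}\,$b)$ applies.
\end{proof}

\begin{lemma}\label{Vlow}
If $\alpha>1$, then $\rho(x)^{\alpha/(\alpha-1)}\le CV(x)$. If $\alpha=1$, then
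$e^{c\rho(x)}\le CV(x)$. If $\alpha<1$, then $r(x)^{-\alpha/(1-\alpha)}\le CV(x)$, and in
particular $V=+\infty$ outside the interior of $\Gamma$.
\end{lemma}

\begin{proof}
For $\alpha\ge1$ and $\rho(x)>0$, choose a unit vector $\theta\in\Gamma^\circ$ with
$\ip\theta x=\rho(x)$. By Lemma \ref{oned}\,$c)$, $V(x)\ge L-C$ whenever $L\ge1$ and
$Kg(L)\le\rho(x)$. Since $V\ge1$, the claim follows. For $\alpha<1$ we may assume that
$\Gamma\ne\R^d$. Then there is a unit vector $\theta\in\Gamma^\circ$ with
$\ip\theta x\ge-r(x)$, and Lemma \ref{oned}\,$d)$ applies.
\end{proof}

The counterexamples come from rays inside $\Gamma$ along which $V$ becomes large early,
although its ultimate growth is only logarithmic.

\begin{lemma}\label{rays}
$a)$ Let $u$ be a unit vector in the interior of $\Gamma$. Then
$\sup_{|z|\le1}V(su+z)=O(\log s)$ as $s\to\infty$, with a constant depending on $u$.

$b)$ Let $L\ge1$, $\eta(L)>0$ and $B\ge1$. There is a unit vector $u$ in the interior of
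$\Gamma$ such that, for $s=2(K+B)/\eta(L)$,
$$
V(su+z)\ge L-C\qquad\text{whenever } |z|\le B.
$$
\end{lemma}

\begin{proof}
$a)$ Let $\Gamma$ contain the ball of radius $2\ep\le1$ around $u$, and fix $L$ with
$\delta(L)\le\ep/2$. Let $|\theta|=1$. If $w(\theta)\le e^{-L}$, then
$\ip\theta{u+2\ep\theta}\le2\delta(L)\le\ep$, so $\ip\theta{su+z}\le1-\ep s$. For large $s$,
all the corresponding halfspaces have probability at least $\frac12$. For the remaining
$\theta$, use Lemma \ref{oned}\,$a)$.

$b)$ Let $\theta$ attain the maximum in the definition of $\delta(L)$. By \eqref{dual},
there is a unit vector $u$ in the interior of $\Gamma$ with $\ip\theta u\ge\delta(L)/2$.
Then $\ip\theta{su+z}\ge(K+B)g(L)-B\ge Kg(L)$, and Lemma \ref{oned}\,$c)$ applies.
\end{proof}

\section{{\bf Tails and Entropies of the Normalized Sums}}

From now on, constants may also depend on the law of $X$ and on the sequences
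$(a_n)$, $(b_n)$, but not on $n$.

We recall the description of the domain of attraction, cf. [R], [M-S]. One has
$Z_n\Rightarrow Z$ for some choice of $a_n$, if and only if
\begin{equation}\label{DA}
n\,\P\{X\in b_nB\}\to\nu(B)
\end{equation}
for all Borel sets $B$ bounded away from the origin with $\nu(\partial B)=0$. For
$\alpha<1$, one may then take $a_n=0$. If $Z_n\Rightarrow Z$, the truncated sums
$$
Z_n'=\frac1{b_n}\sum_{k=1}^nX_k\,1_{\{|X_k|\le b_n\}}-a_n
$$
have bounded means and covariance matrices. Moreover, $b_n$ and $\P\{|X|>s\}$ vary
regularly, with indices $1/\alpha$ and $-\alpha$. Potter's bounds [B-G-T] then give
\begin{equation}\label{potter}
\frac{b_n}{b_k}\le C\Big(\frac nk\Big)^{2/\alpha}\quad(1\le k\le n),\qquad
n\,\P\{|X|>sb_n\}\le Cs^{-p}\quad(s\ge1).
\end{equation}
Here $p$ is any number in $(0,\alpha)$, and $p=\alpha$ is also allowed when
$b_n\sim c\,n^{1/\alpha}$. We call these values of $p$ {\it admissible}.

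\begin{lemma}\label{tails}
If $Z_n\Rightarrow Z$ and $p$ is admissible, then $\P\{|Z_n|>s\}\le Cs^{-p}$ for all
$n\ge1$ and $s>0$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. Truncate the summands at the level $sb_n$. By
\eqref{potter}, this changes $Z_n$ with probability at most $Cs^{-p}$. The mean of the
truncated sum has norm at most $C+C\int_1^su^{-p}\,du\le s/2$, and its coordinates have
variances at most $Cs^{2-p}$. It remains to use Chebyshev's inequality.
\end{proof}

In particular, \eqref{Dformula} and Corollary \ref{finite} apply to $Z_n$, and
$\sup_nh(Z_n)<+\infty$ by \eqref{hup}. With \eqref{V}, this yields
\begin{equation}\label{Dlow}
D(Z_n||Z)\ge c\,\E\,V(Z_n)-C.
\end{equation}

\begin{proposition}\label{entropy}
If $Z_n\Rightarrow Z$ and $h(Z_m)>-\infty$ for some $m$, then $\liminf_nh(Z_n)\ge h(Z)$.
\end{proposition}

\begin{proof}
Let $f_n$ and $f$ be the characteristic functions of $Z_n$ and $Z$. Choose $k_0$ so
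that, for $k\ge k_0$, we have $b_{k+1}\le2b_k$ and $|f_k(t)|\le e^{-c}$ on $1\le|t|\le2$.
Put $t_0=1/b_{k_0}$. If $n\ge k_0$ and $1\le|t|\le t_0b_n$, there is $k\in[k_0,n]$ with
$1\le|t|b_k/b_n\le2$. Then, by \eqref{potter},
\begin{equation}\label{cf}
|f_n(t)|=|f_k(tb_k/b_n)|^{n/k}\le e^{-cn/k}\le e^{-c|t|^{\alpha/2}}.
\end{equation}

Let $\pi$ be the density of $S_m$, and choose $M$ with $\int\min(\pi,M)\,dx=\frac12$.
Write $\pi=\frac12(\pi_1+\pi_0)$, where $\pi_1=2\min(\pi,M)$. Then $\pi_1$ is bounded.
Since $\pi_0\le2\pi$, the density $\pi_0$ has finite entropy.

The sum $S_n$ contains $l=\lfloor n/m\rfloor$ independent blocks with density $\pi$.
Each block is drawn from $\pi_0$ or from $\pi_1$ with equal probabilities. Thus
$$
p_n=(1-2^{-l})\,\widetilde p_n+2^{-l}\,p_{n0},
$$
where $p_{n0}$ is the density of $Z_n$ given that all blocks are drawn from $\pi_0$.
Entropy is concave and does not decrease under convolution, so
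\begin{equation}\label{conc}
h(Z_n)\ge(1-2^{-l})\,h(\widetilde p_n)+2^{-l}\big(h(\pi_0)-d\log b_n\big).
\end{equation}
The last term tends to zero.

The characteristic function $\widetilde f_n$ of $\widetilde p_n$ satisfies
$|\widetilde f_n-f_n|\le2^{1-l}$, while $b_n$ grows polynomially. By \eqref{cf} and
dominated convergence, $\int_{|t|\le t_0b_n}|\widetilde f_n-f|^2\,dt\to0$. On the set
$|t|\ge t_0$, both $|\hat\pi_0|$ and $|\hat\pi_1|$ are bounded by some $\beta<1$. Every
term of the binomial expansion of $\widetilde f_n$ contains a factor $\hat\pi_1$. Hence
$$
\int_{|t|>t_0b_n}|\widetilde f_n|^2\,dt\le b_n^d\,\beta^{2(l-1)}\int|\hat\pi_1|^2\,dt\to0.
$$
Therefore $\widetilde p_n\to\psi$ in $L^2$. Apply Fatou's lemma to the non-negative
functions $\widetilde p_n^{\,2}-\widetilde p_n\log\widetilde p_n$, along almost everywhere
convergent subsequences. This gives $\liminf_nh(\widetilde p_n)\ge h(Z)$, and
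\eqref{conc} completes the proof.
\end{proof}

\section{{\bf Uniform Integrability}}

The next lemma shows that the light directions themselves never obstruct
convergence. It needs no condition on $\sigma$.

\begin{lemma}\label{UI}
Assume that $Z_n\Rightarrow Z$ and $\E\,V(Z_m)<+\infty$ for some $m$. Let $p$ be admissible.
Then there is $n_1$ such that the family $(Q(Z_n))_{n\ge n_1}$ is uniformly integrable, and
$$
\P\{U(Z_n)>s\}\le Cs^{-p}\qquad(n\ge n_1,\ s>0).
$$
\end{lemma}

\begin{proof}
{\bf Case 1}: $\alpha\ge1$. The bound for $U$ is Lemma \ref{tails}. The function $\rho$
is subadditive, positively homogeneous and $1$-Lipschitz. Apply Lemma \ref{Vlow} to
$Z_m$, and fix $X_2,\dots,X_m$ by Fubini's theorem. We find that
$\E\,\rho(X)^{\alpha'}<+\infty$ if $\alpha>1$, where $\alpha'=\alpha/(\alpha-1)$, and that
$\E\,e^{2\ep\rho(X)}<+\infty$ for some $\ep>0$ if $\alpha=1$. Furthermore,
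$$
\rho(Z_n)\le|Z_n'|+N_n+W_n,
$$
where
$$
N_n=\sum_{k=1}^n1_{\{|X_k|>b_n\}},\qquad
W_n=\sum_{k=1}^n\zeta_k,\qquad \zeta_k=\frac{\rho(X_k)}{b_n}\,1_{\{\rho(X_k)>b_n\}}.
$$
Both $Z_n'$ and $N_n$ have bounded means and variances, and they are built from
independent, uniformly bounded summands. By Bennett's inequality, their exponential
moments of any given order are bounded in $n$.

If $\alpha>1$, then $\alpha'>\alpha$, so
$n\,\E\,\zeta_1\le n\,\E\,\zeta_1^{\alpha'}\le Cn\,b_n^{-\alpha'}\to0$. By Rosenthal's
inequality, $\E\,W_n^{\alpha'}\to0$. Hence $Q(Z_n)$ is uniformly integrable.

If $\alpha=1$, then for each $\lambda>0$ and all large $n$,
$$
\E\,e^{\lambda W_n}\le\big(1+\E\,[e^{\ep\rho(X)}1_{\{\rho(X)>b_n\}}]\big)^n
\le(1+Ce^{-\ep b_n})^n\to1.
$$
By H\"older's inequality, $Q(Z_n)$ is bounded in $L^2$ for large $n$.

\smallskip
{\bf Case 2}: $\alpha<1$. If $\Gamma=\R^d$, then $Q=1$ and $U(x)=1+|x|$, and there is
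nothing more to prove. Let $\Gamma\ne\R^d$, so that $a_n=0$. By Lemma \ref{Vlow},
$S_m\in\Gamma$ a.s. and $\E\,r(S_m)^{-\kappa}<+\infty$, where $\kappa=\alpha/(1-\alpha)$.
If $x$ is in the support of $X$, then $mx$ is in the support of $S_m$. Hence
$X\in\Gamma$ a.s. We shall repeatedly use the inequality
\begin{equation}\label{rmono}
r(x+y)\ge\max(r(x),r(y))\qquad(x,y\in\Gamma).
\end{equation}
We claim that
\begin{equation}\label{neg}
\limsup_n\,\E\,r(Z_n)^{-s}<+\infty\qquad\text{for every } s>0.
\end{equation}

It suffices to consider $s=i\kappa$ with an integer $i\ge1$. Splitting $S_{im}$ into
$i$ blocks and using \eqref{rmono}, we get
$\E\,r(S_{im})^{-s}\le(\E\,r(S_m)^{-\kappa})^i<+\infty$.

The vector $Z$ lies in $\Gamma$ and has a density, so $r(Z)>0$ a.s. Hence there are
$\ep>0$ and $k_0$ such that $\P\{r(S_k)\le\ep b_k\}\le\frac12$ for all $k\ge k_0$.
By \eqref{rmono},
\begin{equation}\label{blocks}
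\P\{r(S_n)\le\ep b_k\}\le2^{-\lfloor n/k\rfloor}\qquad(k_0\le k\le n).
\end{equation}
Take $k=\lfloor n/j\rfloor$ and use \eqref{potter}. This gives
$$
\P\{r(Z_n)\le c\,j^{-2/\alpha}\}\le2^{-j}\qquad(1\le j\le j_n=\lfloor n/k_0\rfloor).
$$
So the event $\{r(Z_n)>c\,j_n^{-2/\alpha}\}$ makes a bounded contribution to the
expectation in \eqref{neg}. On its complement we have $r(S_n)\le\ep b_{k_0}$ for large
$n$, because $b_n=o(n^{2/\alpha})$. Separate the first $im$ summands, and apply
\eqref{blocks} to the others. By \eqref{rmono}, the complement contributes at most
$$
b_n^s\ \E\,r(S_{im})^{-s}\ 2^{-\lfloor(n-im)/k_0\rfloor}\to0.
$$
This proves \eqref{neg}, and with it the claim about $Q$.

Finally, write $Z_n=Y+Y'$, where $Y=S_{\lfloor n/2\rfloor}/b_n$. By \eqref{rmono},
$$
U(Z_n)\le\frac{1+|Y|}{\min(1,r(Y'))}+\frac{|Y'|}{\min(1,r(Y))}.
$$
The vectors $Y$ and $Y'$ are independent. Each is distributed as a normalized sum
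multiplied by a factor which tends to $2^{-1/\alpha}$. Condition on the denominator in
each term. Then Lemma \ref{tails} and \eqref{neg} with $s=p$ give the bound for $U$.
\end{proof}

\section{{\bf Proof of Theorem \ref{main}}}

{\bf Sufficiency.} In both parts of the theorem, $\int_1^\infty\eta^p\,dL<+\infty$ for
an admissible $p$. Let $D(Z_m||Z)<+\infty$. By Corollary \ref{finite}, both
Proposition \ref{entropy} and Lemma \ref{UI} apply. By Lemmas \ref{Vup}, \ref{tails} and
\ref{UI}, for $L\ge1$ and $n\ge n_1$,
\begin{align*}
\P\{V(Z_n)>2CL\}
&\le\P\{CQ(Z_n)>L\}+\P\{U(Z_n)\,\eta(L)>c\}+\P\{\log(1+|Z_n|)>L\}\\
&\le\P\{CQ(Z_n)>L\}+C'\eta(L)^p+C'e^{-pL}.
\end{align*}
The integral of the right-hand side over $L\ge L_0$ tends to zero as $L_0\to\infty$,
uniformly in $n\ge n_1$. So the variables $V(Z_n)$, $n\ge n_1$, are uniformly integrable.
By \eqref{V}, so are the variables $\log(1/\psi(Z_n))$. Since $\psi$ is continuous and
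$\psi(Z)>0$ a.s., the latter converge in distribution to $\log(1/\psi(Z))$. Therefore
$$
\E\log\frac1{\psi(Z_n)}\to h(Z).
$$
Now \eqref{Dformula} and Proposition \ref{entropy} give $\limsup_nD(Z_n||Z)\le0$,
that is, $D(Z_n||Z)\to0$.

\medskip
{\bf Necessity.} We treat both parts together. For $i\ge1$, put $\ep_i=\alpha/(i+1)$ in
part $a)$, and $\ep_i=0$ in part $b)$. If the corresponding condition fails, then
$\eta>0$ everywhere. Since $\eta$ is non-increasing,
$\sum_{j\ge0}2^j\eta(2^j)^{\alpha-\ep_i}=+\infty$ for every $i$.

Fix $B>1$ with $\P\{|Z|<B-1\}>\frac12$. Let $u_j$ and $s_j=2(K+B)/\eta(2^j)$ be given by
Lemma \ref{rays}\,$b)$ with $L=2^j$. The sequence $(s_j)$ is non-decreasing, $s_j\ge1$, and
\begin{equation}\label{bad}
V(s_ju_j+z)\ge2^j-C\qquad(|z|\le B).
\end{equation}
Choose $J_i$ so that
\begin{equation}\label{Ji}
\sum_{j=0}^{J_i}2^j\,s_j^{\ep_i-\alpha}\ge4^i.
\end{equation}

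\smallskip
{\it Step 1: the normalization.} We construct disjoint intervals $I_i=[r_i,\,r_is_{J_i}]$
with $1<r_1<r_2<\dots$ and $r_i\to\infty$. Given these, put $\ep(u)=\ep_i$ on $I_i$ and
$\ep(u)=0$ elsewhere, and define
$$
\ell(t)=\exp\int_1^t\frac{\ep(u)}u\,du,\qquad F(t)=t^{-\alpha}\,\ell(t)\qquad(t\ge1).
$$
The numbers $r_i$ are chosen one after another. Between $I_{i-1}$ and $r_i$, the
function $F$ is a known multiple of $t^{-\alpha}$. So by Lemma \ref{rays}\,$a)$ we can
take $r_i\ge i$ to the right of $I_{i-1}$, in such a way that $n_i=1/F(r_i)-1$ is a
positive integer and
\begin{equation}\label{ri}
F(r_i)\,\max_{0\le j\le J_i}\ \sup_{|z|\le1}V(r_is_ju_j+z)\le1.
\end{equation}

The function $\ell$ is slowly varying, and $1\le\ell(t)\le t^{\alpha/2}$. The function $F$
is continuous and strictly decreasing. Define $b_n$ by $F(b_n)=1/(n+1)$. Then
$b_{n_i}=r_i$ and $b_n\ge(n+1)^{1/\alpha}$, with equality in part $b)$.

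\smallskip
{\it Step 2: the law of $X$.} Define numbers $m_{ij}\ge0$, $0\le j\le J_i$, by
$$
\sum_{k=j}^{J_i}m_{ik}=2^{-i-2}F(r_is_j)=\frac{2^{-i-2}\,s_j^{\ep_i-\alpha}}{n_i+1}.
$$
Let $\mu_{ij}$ be the measure of mass $m_{ij}$ spread uniformly over the unit ball around
$r_is_ju_j$, and let $\mu=\sum_{i,j}\mu_{ij}$. The measure $\mu$ has mass at most $\frac14$
and a bounded density. By \eqref{ri}, $\int V\,d\mu<+\infty$. For each $i$, the measure
$\sum_j\mu_{ij}$ has compact support and gives mass at most $2^{-i-2}F(t)$ to the set
$\{|x|>t+1\}$. Hence
\begin{equation}\label{small}
\mu\{|x|>t\}=o(F(t))\qquad(t\to\infty).
\end{equation}

Choose $R\ge B$ with $\int_{|x|>R}\ell(|x|)\psi(x)\,dx\le\frac12$. Let $X$ have the law
$$
\big(\beta\,1_{\{|x|\le R\}}+\ell(|x|)\,1_{\{|x|>R\}}\big)\,\psi(x)\,dx+\mu(dx),
$$
where $\beta>0$ makes the total mass equal to $1$. The vector $Z$ itself satisfies
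\eqref{DA} with the normalization $n^{1/\alpha}$. Since $\ell$ is slowly varying and
$nF(b_n)\to1$, the first term satisfies \eqref{DA} with our $b_n$. By \eqref{small}, so
does the law of $X$. Thus $Z_n\Rightarrow Z$ for suitable $a_n$, where $a_n=0$ if $\alpha<1$.

\smallskip
{\it Step 3: all relative entropies are finite.} By Theorem \ref{depth} and \eqref{basic},
$\psi(x)\le Cq(x)^{1/2}\le C|x|^{-\alpha/2}$. So $X$ has a bounded density, and
$h(Z_n)>-\infty$ for all $n$. By \eqref{V}, $V\le C_\gamma\,\psi^{-\gamma}$ for every
$\gamma>0$. For small $\gamma$, H\"older's inequality and $\E|Z|^{3\alpha/4}<+\infty$ give
$$
\int(1+|x|)^{\alpha/2}\,\psi(x)^{1-\gamma}\,dx<+\infty.
$$
Hence $\E\,V(X)<+\infty$. By \eqref{qc}, $\E\,V(S_n/n)<+\infty$ as well. It remains to
check that, for each fixed $n$,
\begin{equation}\label{affine}
V\Big(\frac n{b_n}\,x-a_n\Big)\le C_n\,V(x)\qquad(x\in\R^d).
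\end{equation}

If $\alpha\ne1$, then \eqref{time} and \eqref{qc} give $V(\lambda x)\le C_\lambda V(x)$ for
each $\lambda>0$. This settles the case $\alpha<1$. If $\alpha\ge1$, the function $V$ is
finite everywhere, by Lemma \ref{oned}\,$b)$. For $\alpha>1$, the point in \eqref{affine}
is the midpoint of $2nx/b_n$ and $-2a_n$. For $\alpha=1$ we have $n/b_n<1$, so it is a
convex combination of $x$ and a point which does not depend on $x$. In both cases
\eqref{affine} follows from \eqref{qc}. By Corollary \ref{finite}, $D(Z_n||Z)<+\infty$
for every $n$.

\smallskip
{\it Step 4: they are unbounded.} Let $n=n_i$ and $0\le j\le J_i$. For $1\le k\le n$, let
$E_k$ be the event that $X_k$ is drawn from one of the components $\mu_{ij'}$ with
$j\le j'\le J_i$, and that $|Z_n-X_k/b_n|\le B-1$. These two requirements are independent.
Since $Z_n-X_k/b_n\Rightarrow Z$, the second one has probability at least $\frac12$ for
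all large $i$. Put $\pi=n\sum_{j'\ge j}m_{ij'}$, so that
$$
2^{-i-3}s_j^{\ep_i-\alpha}\le\pi\le\tfrac18.
$$
By Bonferroni's inequality, $\P(\bigcup_kE_k)\ge\pi/2-\pi^2/2\ge\pi/4$.

On $E_k$ we have $Z_n=s_{j'}u_{j'}+z$ with $j'\ge j$ and $|z|\le B$, because $b_n=r_i\ge1$.
Hence, by \eqref{bad},
$$
\P\{V(Z_{n_i})+C\ge2^j\}\ge2^{-i-5}\,s_j^{\ep_i-\alpha}\qquad(0\le j\le J_i).
$$
Summing over $j$ with the weights $2^{j-1}$ and using \eqref{Ji}, we obtain
$$
\E\,V(Z_{n_i})+C\ge2^{-i-6}\sum_{j=0}^{J_i}2^j\,s_j^{\ep_i-\alpha}\ge2^{i-6}.
$$
By \eqref{Dlow}, $D(Z_{n_i}||Z)\to+\infty$. This completes the proof of
Theorem \ref{main}. \qed

\begin{thebibliography}{A-R-R-S}

\bibitem[A-R-R-S]{ARRS} Ashbaugh, M. S., Rajput, B. S., Rama-Murthy, K., Sundberg, C.
Remarks on the positivity of densities of stable laws.
Probab. Math. Statist. 13 (1992), 77--86.

\bibitem[B-L]{BL} B\'ar\'any, I., Larman, D. G. Convex bodies, economic cap coverings,
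random polytopes. Mathematika 35 (1988), 274--291.

\bibitem[B]{B} Barron, A. R. Entropy and the central limit theorem.
Ann. Probab. 14 (1986), 336--342.

\bibitem[B-G-T]{BGT} Bingham, N. H., Goldie, C. M., Teugels, J. L.
Regular Variation. Cambridge Univ. Press, 1987.

\bibitem[B-C-G1]{BCG1} Bobkov, S. G., Chistyakov, G. P., G\"otze, F. Convergence to
stable laws in relative entropy. J. Theoret. Probab. 26 (2013), 803--818.

\bibitem[B-C-G2]{BCG2} Bobkov, S. G., Chistyakov, G. P., G\"otze, F. Fisher information
and convergence to stable laws. Bernoulli 20 (2014), 1620--1646.

\bibitem[C-C-W-X]{CCWX} Chen, P., Chen, Z.-Q., Wang, L., Xu, L. Entropy bounds for the
multivariate stable central limit theorem. Preprint (2026), arXiv:2612.26019.

\bibitem[H-L-O]{HLO} Hayakawa, S., Lyons, T., Oberhauser, H. Estimating the probability
that a given vector is in the convex hull of a random sample.
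Probab. Theory Related Fields 185 (2023), 705--746.

\bibitem[H]{H} Hiraba, S. Asymptotic estimates for densities of multi-dimensional
stable distributions. Tsukuba J. Math. 27 (2003), 261--287.

\bibitem[J]{J} Johnson, O. Information Theory and the Central Limit Theorem.
Imperial College Press, 2004.

\bibitem[Li]{Li} Linnik, Yu. V. An information-theoretic proof of the central limit
theorem with Lindeberg conditions. Theory Probab. Appl. 4 (1959), 288--299.

\bibitem[M-S]{MS} Meerschaert, M. M., Scheffler, H.-P. Limit Distributions for Sums of
Independent Random Vectors. Wiley, 2001.

\bibitem[N]{N} Nagaev, A. V. Asymptotic properties of multidimensional stable densities
and asymmetric problems of large deviations. Theory Probab. Appl. 51 (2007), 626--644.

\bibitem[P-T]{PT} Pruitt, W. E., Taylor, S. J. The potential kernel and hitting
probabilities for the general stable process in $R^N$.
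Trans. Amer. Math. Soc. 146 (1969), 299--321.

\bibitem[R]{R} Rva\v{c}eva, E. L. On domains of attraction of multi-dimensional
distributions. Select. Transl. Math. Statist. Probab. 2 (1962), 183--205.

\bibitem[S]{S} Sato, K. L\'evy Processes and Infinitely Divisible Distributions.
Cambridge Univ. Press, 1999.

\bibitem[To]{To} Toscani, G. Entropy inequalities for stable densities and strengthened
central limit theorems. J. Stat. Phys. 165 (2016), 371--389.

\bibitem[Tu]{Tu} Tukey, J. W. Mathematics and the picturing of data.
Proc. Internat. Congress Math. (Vancouver, 1974), Vol. 2, 523--531.

\bibitem[W]{W} Watanabe, T. Asymptotic estimates of multi-dimensional stable densities
and their applications. Trans. Amer. Math. Soc. 359 (2007), 2851--2879.

\bibitem[Z]{Z} Zolotarev, V. M. One-dimensional Stable Distributions.
Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
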